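\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact Threshold for the Defect in the Joint Spectrum of Hydrogen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Separating the hydrogen atom in prolate spheroidal coordinates with focal distance $2a$ gives a joint spectrum that is known to have monodromy in the semiclassical limit. We determine the monodromy without taking a limit, for bound states and in the continuum, by continuing the lattice lines analytically in the magnetic quantum number. The layer with principal quantum number $n$ has a defect if and only if the $ns$ orbital has nodes on both sides of $r=2a$. A second defect appears at high positive energy. We also prove Bohr-Sommerfeld rules that are uniform in the state, in $n$ and in $a$. They show that transporting a lattice cell detects the same defect, and that loops around it can stay arbitrarily far from the edge of the spectrum precisely when $a\gg1$ and $n^2-a\gg n^{4/3}$.
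\end{abstract}

\maketitle

How many states does it take to make a lattice defect? In a classical integrable system, monodromy obstructs the existence of global action variables \cite{Duistermaat80}. Its quantum counterpart is a defect in the lattice of joint eigenvalues, which prevents a global choice of quantum numbers \cite{CushDuist88,Zhilinskii06}. The theorems linking the two \cite{VuNgoc99,Charles03} fix the classical system and let $\hbar$ tend to zero. They do not decide whether one given spectrum has a defect.

Dullin and Waalkens \cite{DW18} discovered monodromy in the unperturbed hydrogen atom. They studied the commuting operators $(\hat H,\hat G,\hat L_z)$ with $\hat G=\hat{\mathbf L}^2+2a\hat e_z$. Here $\hat{\mathbf e}$ is the Laplace-Runge-Lenz vector, and $2a$ is the distance in atomic units from the nucleus to the other focus of the coordinates. At energy $E=-1/(2n^2)$ and for $0<a<n^2$ they found a pinched torus over the value $(m,g)=(0,2a)$ of $(L_z,G)$, and inferred quantum monodromy for large $n$. The classical system has since been classified symplectically, as a case of coupled angular momenta \cite{SZ99,LFP19,ADH20}, and its positive energies have been studied within the two-centre problem \cite{MDEW19}. Similar defects were found for the isotropic oscillator \cite{CDEW19} and for spheroidal harmonics \cite{DDN21}, again through the semiclassical limit.

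For hydrogen that limit is $n\to\infty$ with $a/n^2$ fixed. It does not cover any single $n$, nor the birth of the defect near $a=n^2$. It does not cover the approach to ionization at fixed $a$ either, because the pinched torus then runs into the boundary.

In this article we find the exact range of the defect at every energy (Theorem~\ref{th:exact}). Monodromy of a single spectrum needs a definition, and ours uses the lattice lines supplied by the separated equation. We then prove quantization rules with absolute error constants (Theorem~\ref{th:BS}). From them we deduce that this definition agrees with the transport of a cell, which uses only the positions of the eigenvalues (Theorem~\ref{th:cell}).

{\em The joint spectrum and its lattice lines.}
Both separated equations have the form \cite{DW18}
\begin{equation}\label{eq:sep}
D^2\psi+P\psi=0,\qquad D=(s^2-1)\frac{\ud}{\ud s},\qquad P=(V-g)(s^2-1)-m^2,
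\end{equation}
with $V(s)=2as-2a^2E(1-s^2)$. The angular variable $s=\eta$ lies in $(-1,1)$ and the radial variable $s=\xi$ in $(1,\infty)$. Replace $m$ by a real number $\mu$, as an Aharonov-Bohm flux along the axis would do. The angular equation is then the eigenvalue problem of
\[
T_\mu=-\frac{\ud}{\ud s}(1-s^2)\frac{\ud}{\ud s}+\frac{\mu^2}{1-s^2}+V,
\]
where $(1-s^2)^{-\mu/2}\psi$ is required to be regular at $s=\pm1$. For $\mu>-1$ this is a self-adjoint Sturm-Liouville problem. Its eigenvalues $g_0(\mu)<g_1(\mu)<\cdots$ are simple and real analytic in $\mu$.

The \emph{layer} of the joint spectrum at energy $E$ consists of the \emph{states} $(m,g_k(|m|))$ with $m\in\mathbb Z$. Those with equal $m$ form a \emph{column}. For $E\ge0$ the radial equation imposes no condition and every $k\ge0$ occurs. For $E=-1/(2n^2)$ the node numbers $n_\eta=k$ and $n_\xi=n-|m|-1-k$ must both be non-negative.

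The curves $\mu\mapsto(\mu,g_k(\mu))$ are the lattice lines of the right half of the layer. They are analogues of Regge trajectories \cite{Regge59}, and they continue analytically across $m=0$. We shall see that they reach every state with $m=-1$. Labelling a state by the index of its line therefore gives a quantum number $k_+$ on the chart $m\ge-1$. The mirror images of the lines give a quantum number $k_-$ on the chart $m\le1$. A state in which two lines of a chart end is omitted from that chart. A \emph{global quantum number} is a function on the layer that has the form $k_\pm+c_\pm m+d_\pm$ on the two charts, with integers $c_\pm,d_\pm$. The layer has \emph{monodromy} if there is none.

{\em Exact monodromy.}
Let $\phi_\pm$ be the attractive and repulsive Coulomb $s$-waves, that is, non-zero solutions of
\[
\phi_\pm''+(2E\pm2/r)\,\phi_\pm=0,\qquad \phi_\pm(0)=0 .
\]
Let $J_\pm$ be the number of their nodes in $0<r<2a$. Let $\chi(g)\in\{0,1,2\}$ count how many of the two values $\pm2a$ lie below $g$.

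\begin{theorem}\label{th:exact}
Let $a>0$, and let $E\ge0$ or $E=-1/(2n^2)$ with $n\ge2$.

(i) The limits of $g_0(\mu),g_1(\mu),\dots$ as $\mu\downarrow-1$ are the numbers $-2a,\,2a,\,g_0(1),\,g_1(1),\dots$ arranged in increasing order. On the overlap of the charts,
\begin{equation}\label{eq:transition}
k_--k_+=\chi(g)\,m .
\end{equation}

(ii) Exactly $J_\pm$ of the $g_k(1)$ lie below $\pm2a$. One of them equals $\pm2a$ if and only if $\phi_\pm(2a)=0$.

(iii) Suppose that $\phi_-(2a)\ne0$, which is automatic for $E\le0$. Let $p$ be the number of the functions $\phi_+,\phi_-$ that have nodes both in $(0,2a)$ and in $(2a,\infty)$. The transition matrices at the top and at the bottom of the overlap differ by
$\left(\begin{smallmatrix}1&0\\p&1\end{smallmatrix}\right)$,
and the layer has monodromy if and only if $p>0$.
\end{theorem}

Thus one lattice line ends exactly at the classical critical height $g=2a$, and it produces a defect when there are states above and below it. For $E>0$ the line that ends at $-2a$ produces a second defect once the first node of $\phi_-$ lies below $2a$. Then $p=2$, which is the index found for the free particle in \cite{DDN21}. For bound states $\phi_+=re^{-r/n}L^{(1)}_{n-1}(2r/n)$, and the criterion becomes algebraic.

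\begin{corollary}\label{co:range}
Let $x_1<\dots<x_{n-1}$ be the zeros of the Laguerre polynomial $L^{(1)}_{n-1}$. The $n$th layer has monodromy if and only if
\[
a_-(n):=\tfrac14nx_1<a<\tfrac14nx_{n-1}=:a_+(n).
\]
Let $j_{1,1}$ be the first positive zero of the Bessel function of order one, and $\iota_1=-2.338\ldots$ the first zero of the Airy function. Then
\[
a_-(n)\downarrow a_*=j_{1,1}^2/16=0.9176\ldots,\qquad
a_+(n)=n^2-2^{-2/3}|\iota_1|\,n^{4/3}+O(n^{2/3}).
\]
If $a>a_*$, all layers close enough to ionization have monodromy. If $a\le a_*$, no bound layer has.
\end{corollary}

Nine states are enough: the layer $n=3$ has monodromy for $|a-9/4|<3\sqrt3/4$. Every layer with $n\ge3$ has it for $1\le a\le n^2/4$, which includes the example $n=12$, $a=144/5$ drawn in \cite{DW18}.

{\em Uniform quantization rules.}
From now on $E=-1/(2n^2)$. The classical actions $I_\eta$ and $I_\xi$ are the integrals of $\sqrt{\max(P,0)}/(\pi|s^2-1|)$ over $(-1,1)$ and $(1,\infty)$. Put
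\[
b=\frac an,\quad \beta=\frac a{n^2},\quad \gamma=g-2a,\quad
\omega=\sqrt{\max(a-b^2,0)},\quad \Lambda=\frac{\omega^3}{a}.
\]
Thus $\Lambda=\sqrt a\,(1-a/n^2)^{3/2}$ for $a<n^2$, and $\Lambda=0$ otherwise. For $\Lambda>0$ put
\[
\epsilon=\frac{\gamma}{4\omega},\qquad \zeta=\frac{|m|}2+i\epsilon,\qquad
\Theta(\zeta)=\frac1\pi\im\big[\zeta\log\zeta-\zeta-\log\Gamma(\zeta+\tfrac12)\big].
\]
The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute unless we say otherwise.

\begin{theorem}\label{th:BS}
(i) Every bound state, for every $a>0$, satisfies $n_\eta<I_\eta<n_\eta+1$ and $n_\xi<I_\xi<n_\xi+1$.

(ii) If $\Lambda\ge2$, every state of the layer satisfies
\[
I_\eta+\Theta(\zeta)=n_\eta+\tfrac12+O(\Lambda^{-1}\log\Lambda).
\]
\end{theorem}

So the node numbers are exactly the integer parts of the actions, and $1/\Lambda$ is the effective Planck constant of the defect. The Gamma function correction near a pinched torus is known from \cite{Child98,VuNgoc00,BCD09}, and a general rule of this type on compact phase spaces was conjectured in \cite{LFP19}. Those rules concern a fixed classical system. Part (ii) has a single error bound for the whole layer, and it remains valid as $a/n^2$ tends to $0$ or to $1$.

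{\em Transport of a cell.}
Let $\kappa_m(g)$ be the piecewise linear function with $\kappa_m(g_k(|m|))=k$ at the states of column $m$. At a state $(m,g)$ with $n_\eta,n_\xi\ge1$, let $\nu(m,g)$ be an integer nearest to
\[
\sigma(m,g)=\kappa_{m+1}(g)-2\kappa_m(g)+\kappa_{m-1}(g).
\]
The $k$th state of column $m'$ lies $k-\kappa_{m'}(g)$ level spacings above $g$. Three states in the columns $m-1,m,m+1$ are therefore best aligned when their indices have second difference $\nu$.

This gives the rule for moving a cell. A cell between two adjacent columns has edges $(\Delta m,\Delta k)=(0,1)$ and $(1,j)$. It slides vertically without change. When it crosses a column from left to right at the state $(m,g)$, the number $j$ becomes $j+\nu(m,g)$. The holonomy of a loop is the total change of $j$.

\begin{theorem}\label{th:cell}
There is an absolute constant $C_0$ with the following property. Let $(m,g)$ be a bound state with $n_\eta,n_\xi\ge1$, and suppose that $\Lambda\ge C_0$ or $\min(n_\eta,n_\xi)\ge C_0$. If $m\ne0$ then $\nu=0$. If $m=0$ then $\nu=-\chi(g)$, except that at the state of this column closest to $2a$ the value may be either $-1$ or $-2$.
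\end{theorem}

This is the gluing rule \eqref{eq:transition}. For $\Lambda\ge C_0$ the integer $\nu$ jumps just once along the central column, so the whole defect sits between two consecutive states. Define the \emph{depth} of a loop as the least value of $\min(n_\eta,n_\xi)$ at its crossings.

\begin{corollary}\label{co:depth}
Let $\mathcal D$ be the greatest depth of a loop with non-zero holonomy, and $\mathcal D=0$ if there is none. For all $n\ge2$ and $a>0$,
\[
\mathcal D=\min(J_+,n-J_+)+O(1),\qquad 1+\mathcal D\asymp1+\Lambda .
\]
Along any sequence of layers, $\mathcal D\to\infty$ if and only if $a\to\infty$ and $(n^2-a)/n^{4/3}\to\infty$.
\end{corollary}

\vspace{1ex}
\centerline{\bf Conclusions}

The classical condition $a<n^2$ of \cite{DW18} says that the collision orbit passes through the empty focus. Its exact quantum form is that this focus lies between the innermost and the outermost nodal sphere of the $ns$ orbital. The two conditions agree when $n\to\infty$ at fixed $a/n^2$. They differ for $a$ of order one and in a window of width $n^{4/3}$ below $a=n^2$.

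The precise values $a_\pm(n)$ belong to the definition by analytic continuation. When the defect is within a bounded number of states of the edge, a rule for moving cells may place the threshold elsewhere. Corollary~\ref{co:depth} shows that cell transport gives the same two scales. We have not computed $C_0$, and Theorems~\ref{th:BS} and~\ref{th:cell} are proved for bound states only.

The limits in Theorem~\ref{th:exact}(i) are obtained below for any polynomial $V$, with $V(\pm1)$ in place of $\pm2a$. The layer $E=0$ is the joint spectrum of the spherical pendulum $-\Delta_{S^2}+2a\cos\theta$. Hence $a>a_*$ is also the exact threshold in the original example of quantum monodromy \cite{CushDuist88}.

\vspace{1ex}
\centerline{\bf Methods}

{\em Proof of Theorem~\ref{th:exact}.}
Expand $(1-s^2)^{-\mu/2}\psi$ in the orthonormal Gegenbauer polynomials for the weight $(1-s^2)^\mu$. By their differential equation and recurrence relation \cite[Ch.~18]{DLMF},
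\[
T_\mu=\mathrm{diag}\big((j+\mu)(j+\mu+1)\big)_{j\ge0}+V(S_\mu).
\]
Here $S_\mu$ represents multiplication by $s$. It is a Jacobi matrix with zero diagonal, and its entry $c_j$ linking $j-1$ and $j$ is given by
\[
c_1^2=\frac1{2\mu+3},\qquad c_j^2=\frac{j(j+2\mu)}{4(j+\mu)^2-1}\quad(j\ge2).
\]
These matrices make sense at $\mu=-1$. As $\mu\downarrow-1$ we have $\|S_\mu-S_{-1}\|\to0$, and the $j$th entry of the diagonal term differs from its limit $j(j-1)$ by $O((1+\mu)(1+j))$. The min-max principle shows that each $g_k(\mu)$ tends to the $k$th eigenvalue of $T_{-1}$.

At $\mu=-1$ we have $c_1=1$, $c_2=0$ and $c_{j+2}(-1)=c_j(1)$. The diagonal term consists of two zeros followed by the diagonal term for $\mu=1$. Therefore
\[
T_{-1}=V\!\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus T_1 .
\]
The first block has eigenvalues $V(\pm1)=\pm2a$, which gives the limits. A state $(-1,g)$ with $g=g_k(1)\ne\pm2a$ thus has $k_+=k+\chi(g)$ and $k_-=k$. At $m=1$ the roles are exchanged, and at $m=0$ both labels equal $k$. This proves (i).

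For (ii) put $\phi=\sqrt{1-s^2}\,\psi$ and $r=a(1\pm s)$. The same substitution underlies the known elementary spheroidal wave functions of order one \cite{Flammer57}. For $\psi$ in the form core $C_c^\infty(-1,1)$ of $T_1$, integration by parts gives
\[
\langle\psi,(T_1\mp2a)\psi\rangle
=\int_{-1}^1\Big(\phi_s^2+\frac{V\mp2a}{1-s^2}\phi^2\Big)\ud s
=a\int_0^{2a}\Big(\phi_r^2-\big(2E\pm\tfrac2r\big)\phi^2\Big)\ud r .
\]
By Hardy's inequality the form domain corresponds to $H^1_0(0,2a)$. By Sturm's oscillation theorem the last form has Morse index $J_\pm$, and it has a kernel exactly when $\phi_\pm(2a)=0$. This proves (ii).

For a global quantum number the column $m=0$ forces $d_+=d_-$. By \eqref{eq:transition} the only remaining condition is that $\chi(g)=c_+-c_-$ at all states of the overlap with $m=\pm1$. For $E\le0$ the function $\phi_-$ has no nodes. For $E<0$ the column $m=1$ has $n-1$ states and $\phi_+$ has $n-1$ nodes. For $E\ge0$ the column is unbounded above and $\phi_+$ has infinitely many nodes, as does $\phi_-$ for $E>0$. In each case (ii) shows that $\chi$ increases by $p$ along this column. This proves (iii).

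Corollary~\ref{co:range} follows because the nodes of $\phi_+$ are at $r=nx_j/2$. By Sturm comparison the first node decreases strictly with $E$. As $E\uparrow0$ it tends to the first node of the zero energy solution $\sqrt rJ_1(\sqrt{8r})$, which is $j_{1,1}^2/8$. The largest zero satisfies $x_{n-1}=4n+2^{2/3}\iota_1(4n)^{1/3}+O(n^{-1/3})$ \cite[\S18.16]{DLMF}. The examples use that $L_2^{(1)}$ has zeros $3\pm\sqrt3$, that $a_-(2)=1$, and that the mean of the $x_j$ is $n$.

{\em Bound states and their actions.}
Write $\mu=|m|$ and $I=I_\eta$. The $n-\mu$ states of a column have $\psi=|s^2-1|^{\mu/2}e^{-bs}u(s)$ on both intervals, where $u$ is a polynomial of degree $n-\mu-1$ \cite{CR58}. By Sturm's theorem the number of zeros of $u$ in $(-1,1)$ increases strictly along the column, and the number in $(1,\infty)$ decreases strictly. These numbers must then be $n_\eta=k$ and $n_\xi=n-\mu-1-k$, and $u$ has no other zeros. Comparison at fixed $n_\eta$ and at fixed $n_\xi$ gives the interlacing of states
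\begin{equation}\label{eq:interlace}
g_k(\mu)<g_k(\mu+1)<g_{k+1}(\mu).
\end{equation}
In particular $\sigma$ is defined when $n_\eta,n_\xi\ge1$.

Let $\mathcal B$ be the set of real $(m,g)$ for which $P$ takes positive values in both intervals. Its vertical sections are intervals that shrink as $\mu$ grows. Since $P(\pm1)=-m^2$, on $\mathcal B$ we have
\[
P=-b^2\prod_{i=1}^4(s-e_i),\qquad -1\le e_1<e_2\le1\le e_3<e_4 .
\]
For a state, $D^2(\psi^2)=2(D\psi)^2-2P\psi^2$, and $D(\psi^2)$ tends to zero at $\pm1$ and at $\infty$. Hence every state lies in $\mathcal B$. Moreover $\psi^2$ increases from each end of $(-1,1)$ and of $(1,\infty)$ up to the allowed interval $[e_1,e_2]$ or $[e_3,e_4]$. So all zeros of $u$ lie in the allowed intervals.

Let $R=-b\prod(s-e_i)^{1/2}$, with principal roots. This branch of $\sqrt{-P}$ is holomorphic off the allowed intervals. It satisfies $R(\pm1)=\pm\mu$ and $R=-bs^2+ns+O(1)$ at infinity, and adding arguments shows that $\re R>0$ on the ray $1+i(0,\infty)$. Cauchy's formula gives
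\begin{equation}\label{eq:cauchy}
\frac{R-\mu s}{s^2-1}+b=\int_{P>0}\frac{\sqrt{P(x)}}{\pi|x^2-1|}\,\frac{\ud x}{s-x}.
\end{equation}
The coefficient of $1/s$ is the sum rule $I_\eta+I_\xi=n-\mu$ of \cite{DW18}.

{\em Proof of Theorem~\ref{th:BS}(i).}
We use Sturm comparison after a Liouville transformation, a classical device for bounding phase integrals \cite{Makai44}. Put $y_i=(s^2-1)/(s-e_i)$ and $y=\sum y_i$. Then $DP=yP$ and $Dy_i=2sy_i-y_i^2$, so
\[
D^2P^{-3/4}=\tfrac34P^{-3/4}\Big(\tfrac34y^2-2sy+\sum y_i^2\Big).
\]
On $(e_1,e_2)$ we have $|y_1|\ge1-s$ and $|y_2|\ge1+s$. On $(e_3,e_4)$ we have $y_1\ge s-1$ and $y_3\ge s+1$. In both cases the bracket is at least $-\frac43s^2+2+2s^2>0$.

Let $\ud\theta=\sqrt P\,\ud s/|s^2-1|$ and $f=P^{-1/4}D\psi$. Equation \eqref{eq:sep} gives
\[
f_{\theta\theta}+(1-U)f=0,\qquad U=\tfrac13P^{-1/4}D^2P^{-3/4}>0 .
\]
On the closure of each of the $n_\eta+1$ nodal intervals in $(-1,1)$, the maximum of $|\psi|$ is attained at a zero of $D\psi$ in $[e_1,e_2]$. The function $f$ tends to zero there, even at an end point, because $P$ vanishes to order at most two. By comparison with $\sin\theta$, these zeros are more than $\pi$ apart in $\theta$. The allowed interval has positive length $\pi I_\eta$ in $\theta$, so $I_\eta>n_\eta$. In the same way $I_\xi>n_\xi$. The upper bounds follow from $I_\eta+I_\xi=n_\eta+n_\xi+1$.

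{\em A Riccati estimate.}
The first step of the next lemma is a standard interior estimate of Keller-Osserman type.

\begin{lemma}\label{le:ric}
For each $K\ge1$ there is a constant $C$ with the following property. Let $A,Y,R$ be holomorphic in $|w|<1$, with $AY'+Y^2=R^2$, $|A|\le K$ and $M/K\le|R|\le KM$. Then $|Y(0)|\le C(1+M)$. If $M$ is large in terms of $K$, then for one choice of the sign of $R$,
\[
|Y-R|\le C,\qquad \Big|\frac{Y-R}{A}+\frac{R'}{2R}\Big|\le\frac CM\qquad\text{at }w=0 .
\]
\end{lemma}

To prove it, let $F$ be the maximum of $(\frac78-|w|)|Y(w)|$ on $|w|\le\frac78$, attained at $w_0$, and put $d=\frac78-|w_0|$. Cauchy's estimate on the disc of radius $d/2$ about $w_0$ gives $|Y'(w_0)|\le4F/d^2$. Hence $F^2\le4KF+K^2M^2$, and $|Y|\le C(1+M)$ on $|w|\le\frac34$. For large $M$ it follows that $|Y^2-R^2|=|AY'|\le CM$ on $|w|\le\frac12$. This disc is connected, so $|Y-R|\le C$ on it for one sign of $R$. Then $|Y'-R'|\le C$ and $|R'|\le CM$ at $0$. The identity $(Y-R)/A=-Y'/(Y+R)$ completes the proof.

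For a state, $Y=D\psi/\psi=(s^2-1)(u'/u-b)+\mu s$ solves $DY+Y^2=R^2$ and is holomorphic off the allowed intervals. Put
\[
X=\frac{Y-R}{s^2-1}+\frac{P'}{4P}.
\]
This is the Cauchy transform of a signed measure of total mass zero. It consists of unit masses at the zeros of $u$, masses $\frac14$ at the $e_i$, and minus the density in \eqref{eq:cauchy}. For real $c$ and $x$, the integral of $\im(\ud s/(s-x))$ from $c$ to $c+i\infty$ is $\frac\pi2\sgn(c-x)$. Therefore
\begin{equation}\label{eq:count}
\int_c^{c+i\infty}\im(X\ud s)=\pi(n_\eta+\tfrac12-I)\qquad(e_2<c<e_3).
\end{equation}
This covers $c=1$ if $m\ne0$. For $c=1$ and $m=0$ the right side acquires the term $-\frac\pi8\sgn\gamma$, because then $e_2=1$ if $\gamma\ge0$ and $e_3=1$ if $\gamma\le0$.

On $\mathcal B$ define $\delta=e_3-e_2$, $\ell_1=e_2-e_1\le2$, $\ell_2=e_4-e_3$ and
\[
\mathcal N(\rho)=\frac{b\rho}{2+\rho}\sqrt{(\rho+\ell_1)(\rho+\ell_2)},\qquad N=\mathcal N(\delta).
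\]
The number $N$ vanishes only at $(0,2a)$. Since $\mathcal N(\rho)/\sqrt\rho$ increases, we have $\int_\delta^\infty\ud\rho/(\rho\mathcal N)\le2/N$.

Suppose $N>0$, and let $\mathcal L$ be the vertical line through $s_0=(e_2+e_3)/2$. For a point of $\mathcal L$ put $\rho=\delta+|\im s|$. Throughout the disc of radius $\rho/8$ about this point,
\begin{equation}\label{eq:sizes}
|s-1|\lesssim\rho,\qquad |s+1|\asymp2+\rho,\qquad |R|\asymp(2+\rho)\mathcal N(\rho).
\end{equation}
For large $N$ apply Lemma~\ref{le:ric} on these discs to $Y/(2+\rho)$ and $R/(2+\rho)$, with $M=\mathcal N(\rho)$. The sign is constant along $\mathcal L$ by continuity, and it is positive because $Y/R\to1$ at infinity. Thus $|X|\lesssim1/(\rho\mathcal N)$, and \eqref{eq:count} yields
\begin{equation}\label{eq:regular}
I=n_\eta+\tfrac12+O(1/N).
\end{equation}
For bounded $N$ this holds by Theorem~\ref{th:BS}(i).

\begin{lemma}\label{le:N}
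On $\mathcal B$ we have $\min(I_\eta,I_\xi)\lesssim N+\Lambda$. If $\Lambda>0$, then also $N\gtrsim\min(|\zeta|,\Lambda)$.
\end{lemma}

To see this, note that $(s-e_i)/(1+s)$ is non-decreasing in $s$ for $i=1,2$, and that $1+e_3\ge\max(2,\delta)$. Hence $R/(1+s)\lesssim N$ on $[e_2,e_3]$. With $x=s-1$,
\begin{equation}\label{eq:Px}
-P=m^2+x(2+x)\big(\gamma-2(a-b^2)x+b^2x^2\big).
\end{equation}
Suppose that $x$ has the sign of $\gamma$ and that $|x|\le\min(1,|\gamma|/8\omega^2,\sqrt{|\gamma|}/2b)$. Then $-P\ge|x\gamma|/2$, so all these points lie in $[e_2,e_3]$. Evaluating at the extreme one and at $x=0$ gives
\begin{equation}\label{eq:Nlow}
N\gtrsim\mu+\min\big(|\gamma|^{1/2},\,|\gamma|/\omega,\,v\big),\qquad v=|\gamma|^{3/4}b^{-1/2}.
\end{equation}
The second claim follows from $|\gamma|=4\omega|\epsilon|$ and $\Lambda\le\min(\omega,\omega^3/b^2)$.

For the first claim, let $\beta\le\frac12$. Then $b\le\omega\asymp\sqrt a\asymp\Lambda$, so \eqref{eq:Nlow} gives $|\gamma|\lesssim(N+\Lambda)^2$. Since $V\ge-2a$ on $[-1,1]$, we get $I_\eta\le\sqrt{\gamma+4a}\lesssim N+\Lambda$.

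Now let $\beta\ge\frac12$. Then $\omega\le b$ and $\omega^3\le2b^2\Lambda$. On $\mathcal B$ we have $-4a<\gamma<\omega^4/b^2$, so $|\gamma|\le8b^2$. Hence $|\gamma|^{1/2}\gtrsim v$ and $|\gamma|/\omega\gtrsim v^{4/3}\Lambda^{-1/3}$, and \eqref{eq:Nlow} gives $v\lesssim N+\Lambda$. On $(e_3,e_4)$, Eq.~\eqref{eq:Px} shows that $P/(s^2-1)^2\le|\gamma|/x+\omega^2$ and $x\lesssim\omega^2/b^2+\sqrt{|\gamma|}/b$. Integration gives $I_\xi\lesssim\omega^3/b^2+v\lesssim N+\Lambda$. This proves the lemma.

{\em Proof of Theorem~\ref{th:BS}(ii).}
Stirling's formula gives $\Theta=O(1/(1+|\zeta|))$. By part (i) we may therefore assume that $\Lambda$ is large. By \eqref{eq:regular} and Lemma~\ref{le:N} we may also assume that $|\zeta|\le c_2\Lambda$, for a small absolute constant $c_2$ chosen below.

Put $s=1+it/\omega$ and $\lambda=1/(2\Lambda)$, and let a dot denote $t\,\ud/\ud t$. By \eqref{eq:Px}, Eq.~\eqref{eq:sep} becomes
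\begin{equation}\label{eq:q}
\alpha(\alpha\dot\psi)^{\textstyle\cdot}=q\psi,\qquad
\alpha=1+i(1-\beta)\lambda t,\qquad
q=\tfrac14\mu^2+\alpha\big(2i\epsilon t+t^2(1-i\beta\lambda t)\big).
\end{equation}
Here $\psi$ is the Frobenius solution with leading term $t^{\mu/2}$, and $R=2\sqrt q$ for $t>0$. With $W=\alpha\dot\psi/\psi$ we have $\alpha\dot W+W^2=q$ and
\[
X\ud s=\mathcal X\,\frac{\ud t}t,\qquad \mathcal X(t,\lambda)=\frac{W-\sqrt q}{\alpha}+\frac{\dot q}{4q}.
\]

Regard $\lambda$ for the moment as a free complex parameter. Let $\epsilon\ge0$; for $\epsilon<0$ reflect the sector below in the real axis. Choose $c_1$ so small that the following holds whenever $|\arg t|\le c_1$ and $|\lambda t|\le c_1$: the number $\alpha$ and the three terms of $q$ and of $q/\alpha$ all lie in the convex sector $\mathcal S=\{-\pi/8\le\arg\le5\pi/8\}$. Then $|q|\asymp\mu^2+|\epsilon t|+|t|^2$. Along a ray from the origin,
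\[
\alpha\bar\psi\dot\psi=\int_0^t\Big(\alpha|\dot\psi|^2+\frac q\alpha|\psi|^2\Big)\frac{\ud t}{t}\in\mathcal S\setminus\{0\}.
\]
So $W$ is holomorphic in $(t,\lambda)$ and lies in $\mathcal S$. Since $\sqrt q\in\mathcal S$ too, $|W+\sqrt q|\gtrsim|q|^{1/2}$, and this fixes the sign in Lemma~\ref{le:ric}. Apply that lemma on the disc of radius $c_1t/2$ about $t>0$, with $M=|q|^{1/2}\gtrsim t$. For bounded $M$ use its first assertion. We obtain $|\mathcal X|\lesssim1/(1+t)$ for $|\lambda|\le c_1/(2t)$. Schwarz's lemma in $\lambda$ now gives
\[
\int_0^{c_1\Lambda}\big|\mathcal X(t,\tfrac1{2\Lambda})-\mathcal X(t,0)\big|\frac{\ud t}t
\lesssim\int_0^{c_1\Lambda}\frac{\ud t}{\Lambda(1+t)}\lesssim\frac{\log\Lambda}\Lambda .
\]

The range $t\ge c_1\Lambda$ contributes $O(1/\Lambda)$ for $\lambda=0$. The same is true for $\lambda=1/(2\Lambda)$. Indeed $W$ is then holomorphic on the disc of radius $t/8$ about $t$, because $u$ has only real zeros. If $c_2$ is small, $|q|\asymp|\alpha t^2(1-i\beta\lambda t)|$ on this disc. Lemma~\ref{le:ric} applies to $W/|\alpha(t)|$ with $M\gtrsim t/\sqrt{1+\lambda t}\gtrsim\sqrt{\Lambda t}$, and the sign is fixed at infinity. Hence $|\mathcal X|\lesssim(\Lambda t)^{-1/2}$.

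It remains to evaluate the integral for $\lambda=0$. In this case $q=q_0=\frac14\mu^2+2i\epsilon t+t^2$ and $\psi=t^{\mu/2}e^{-t}\,{}_1F_1(\zeta+\frac12;1+\mu;2t)$. The asymptotic formula ${}_1F_1(A;B;x)\sim\Gamma(B)e^xx^{A-B}/\Gamma(A)$ \cite[\S13.7]{DLMF} gives, as $t\to\infty$,
\[
\int_0^t\im W\,\frac{\ud t}t=\arg\psi=\epsilon\log2t-\im\log\Gamma(\zeta+\tfrac12)+o(1).
\]
The branch is determined by continuity from $\epsilon=0$. Next, uniformly for bounded $\zeta$,
\begin{equation}\label{eq:model}
\int_0^t\im\sqrt{q_0}\,\frac{\ud t}t=\epsilon\log2t-\im(\zeta\log\zeta-\zeta)+O(1/t).
\end{equation}
This holds because the left side vanishes at $\epsilon=0$ and has $\epsilon$-derivative $\log|t+i\epsilon+\sqrt{q_0}|-\log|\zeta|$. Finally, the total change of $\frac14\arg q_0$ is $0$ for $m\ne0$ and $-\frac\pi8\sgn\epsilon$ for $m=0$. It matches the extra term in \eqref{eq:count} at $c=1$, and the other two terms combine to $\pi\Theta(\zeta)$. This proves the theorem.

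{\em Proof of Theorem~\ref{th:cell}.}
Let $Q$ be the union of three segments: the one from $(m-1,g)$ to $(m+1,g)$, and the two vertical ones that join the consecutive states of the columns $m\pm1$ enclosing $g$. Then $Q\subset\mathcal B$. The actions are monotone in $\mu$ and in $g$. So by \eqref{eq:interlace} and Theorem~\ref{th:BS}(i), $I_\eta=n_\eta+O(1)$ and $I_\xi=n_\xi+O(1)$ on $Q$.

\emph{Step 1: $N\ge N_0$ on $Q$, with $N_0$ large.}
By \eqref{eq:cauchy}, $I=\frac1{2\pi i}\oint(R-\mu s)\,\ud s/(s^2-1)$, taken around $[e_1,e_2]$. Differentiating and then deforming the contour gives
\[
\partial_gI=\frac1{2\pi}\int_{e_1}^{e_2}\frac{\ud s}{\sqrt P},\qquad
\partial_g^2I=-\frac1{8\pi i}\int_{\mathcal L}\frac{s^2-1}{R^3}\ud s,\qquad
\partial_\mu^2I=\frac1{2\pi i}\int_{\mathcal L}\frac{P(1)-P(s)}{(s^2-1)R^3}\ud s .
\]
Put $\Omega=b\sqrt{(\delta+\ell_1)(\delta+\ell_2)}$. The part of the first integral within distance $\min(\delta,\ell_1)$ of $e_2$ shows that $\partial_gI\gtrsim1/\Omega$. On $\mathcal L$ we have $|R|\gtrsim\Omega\rho$. We also have $|P(1)-P(s)|\lesssim|s-1||R|^2/\rho$, since $|P|\lesssim|R(s)|^2$ on the disc of radius $2\rho$ about $s_0$. Together with \eqref{eq:sizes} this gives
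\[
|\partial_g^2I|\lesssim(\partial_gI)^2/N,\qquad |\partial_\mu^2I|\lesssim1/N .
\]
Along a vertical segment of $Q$ the action $I$ changes by less than $2$. Hence $\partial_gI$ is constant there up to a factor $1+O(1/N_0)$. By \eqref{eq:regular} it follows that $\kappa_{m'}(g)=I(m',g)-\frac12+O(1/N_0)$ in all three columns. For $m\ne0$ we obtain $\sigma=O(1/N_0)$. For $m=0$ we obtain $\sigma=2\partial_\mu I|_{\mu=0}+O(1/N_0)$, where
\[
\partial_\mu I|_{\mu=0}=-\frac1{2\pi i}\oint\frac{s\,\ud s}{s^2-1}=-\frac{\chi(g)}2 .
\]
Here the contour always encloses $-1$, and it encloses $1$ exactly when $g>2a$. Fix $N_0$ so that the errors in $\sigma$ are less than $\frac12$. The theorem then holds in this case.

\emph{Step 2: the core of the defect.}
By Lemma~\ref{le:N} there is an absolute constant $Z$ such that Step~1 applies whenever $\Lambda\ge Z$ and $|\zeta|\ge Z$ on $Q$. Suppose now that $\Lambda$ is large and $|\zeta|<Z$ somewhere on $Q$. We first expand $I$ for bounded $\zeta$, with constants depending on the bound.

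Let $h=I(0,2a)$, and let $q_*=\alpha t^2(1-i\beta\lambda t)$ be the value of $q$ at $\zeta=0$. Integrate \eqref{eq:cauchy} along $1+i(0,\infty)$, take imaginary parts, use the sum rule, and subtract the same identity at $\zeta=0$. The result is
\[
\pi\big(I-h+\tfrac34\mu\big)=\int_0^\infty\im\frac{\sqrt q-\sqrt{q_*}}\alpha\,\frac{\ud t}t,
\qquad
\sqrt q-\sqrt{q_*}=\frac{\mu^2/4+2i\epsilon t\alpha}{\sqrt q+\sqrt{q_*}} .
\]
Split the integral at $t_0=\sqrt\Lambda$. For $t\le t_0$ the quotient $(\sqrt q-\sqrt{q_*})/\alpha$ equals $\sqrt{q_0}-t+O(t/\Lambda)$, and \eqref{eq:model} applies. For $t\ge t_0$ it equals $i\epsilon t/\sqrt{q_*}+O(1/t)$. The substitution $w=1/t$ gives
\[
\re\int_{t_0}^\infty\frac{\ud t}{\sqrt{q_*}}
=\Big[2\log\big|\sqrt{w+i(1-\beta)\lambda}+\sqrt{w-i\beta\lambda}\,\big|\Big]_0^{1/t_0}
=\log\frac{8\Lambda}{t_0}+O(t_0/\Lambda).
\]
Adding the two parts,
\begin{equation}\label{eq:core}
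\pi\big(I-h+\tfrac34\mu\big)=\epsilon\log16\Lambda-\im(\zeta\log\zeta-\zeta)+O(\Lambda^{-1/2}).
\end{equation}
The coefficient of $\epsilon$ agrees with the symplectic invariant computed in \cite{ADH20}; here we need the error to be uniform in $\beta$.

By \eqref{eq:core}, $\epsilon$ changes by $O(1/\log\Lambda)$ along a vertical segment of $Q$ that meets a bounded set of $\zeta$. Hence $\zeta$ is bounded on all of $Q$. By Theorem~\ref{th:BS}(ii), states with bounded $\zeta$ satisfy $n_\eta+\frac12=F_\mu(\epsilon)+O(\Lambda^{-1/2})$, where
\[
F_\mu(\epsilon)=h-\tfrac34\mu+\frac1\pi\Big[\epsilon\log16\Lambda-\im\log\Gamma\Big(\frac{1+\mu}2+i\epsilon\Big)\Big].
\]
Their spacing in $\epsilon$ is therefore $\asymp1/\log\Lambda$. Since $F_\mu''$ is bounded, $\kappa_{m'}(g)=F_{|m'|}(\epsilon)-\frac12+O(\log^{-2}\Lambda)$. Up to an error $O(\log^{-2}\Lambda)$ we find
\[
\sigma=\frac{\Delta_{\mu-1}-\Delta_\mu}\pi\quad(m\ne0),\qquad
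\sigma=-\frac32-\frac2\pi\Delta_0\quad(m=0),
\]
where the series for $\Gamma'/\Gamma$ gives
\[
\Delta_\mu=\int_{(1+\mu)/2}^{1+\mu/2}\sum_{j\ge0}\frac{\epsilon\,\ud x}{(x+j)^2+\epsilon^2}.
\]
At $x=\frac12$ the sum equals $\frac\pi2\tanh\pi\epsilon$. So all $\Delta_\mu$ have the sign of $\epsilon$ and modulus less than $\pi/4$. For large $\Lambda$ this gives $\nu=0$ if $m\ne0$, and $\nu\in\{-1,-2\}$ if $m=0$. Moreover $|\Delta_0|\ge|\epsilon|/(2+2\epsilon^2)$. A state with $m=0$ other than the one closest to $2a$ has $|\epsilon|\gtrsim1/\log\Lambda$. For such a state $\Delta_0$ dominates the error, and $\nu=-\chi(g)$.

\emph{Step 3: bounded $\Lambda$.}
Steps 1 and 2 prove the theorem for $\Lambda\ge\Lambda_0$, with an absolute constant $\Lambda_0$. Let $\Lambda<\Lambda_0$ and $\min(n_\eta,n_\xi)\ge C_0$. If $C_0\ge\Lambda_0$ is large enough, the first part of Lemma~\ref{le:N} gives $N\ge N_0$ on $Q$, and Step~1 applies.

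{\em Proof of Corollary~\ref{co:depth}.}
By Theorem~\ref{th:exact}(ii) and \eqref{eq:interlace}, the column $m=0$ has $J_++O(1)$ states below $2a$. A loop crosses each column equally often in the two directions. So if a loop has depth at least $C_0$ and non-zero holonomy, it crosses $m=0$ both with $\nu=-1$ and with $\nu=-2$. Hence $\mathcal D\le\min(J_+,n-J_+)+O(1)$. When this minimum is large, a loop that crosses $m=0$ at the second state on either side of $2a$ gives the reverse inequality.

For $a\ge n^2$ all nodes of $\phi_+$ lie below the turning point $2n^2\le2a$, so $J_+=n-1$, while $\Lambda=0$. For $a<n^2$, Theorem~\ref{th:BS}(i) gives $J_+=h+O(1)$. The number $h$ is the height invariant of \cite{LFP19,ADH20}:
\[
h=\frac1\pi\int_{-1}^1\sqrt{\frac{2a}{1+s}-b^2}\;\ud s=\frac{4n}\pi\int_0^{\arcsin\sqrt\beta}\cos^2\theta\,\ud\theta .
\]
Thus $h\asymp\sqrt a$ and $n-h\asymp n(1-\beta)^{3/2}=\big((n^2-a)/n^{4/3}\big)^{3/2}$. The smaller of the two is comparable to $\Lambda$, which completes the proof.

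\begin{thebibliography}{99}
\bibitem{Duistermaat80} J.~J. Duistermaat, Comm. Pure Appl. Math. {\bf 33}, 687 (1980).
\bibitem{CushDuist88} R.~Cushman and J.~J. Duistermaat, Bull. Amer. Math. Soc. {\bf 19}, 475 (1988).
\bibitem{Zhilinskii06} B.~I. Zhilinski\'{\i}, Hamiltonian monodromy as lattice defect, in \emph{Topology in Condensed Matter} (Springer, 2006).
\bibitem{VuNgoc99} S.~V\~u Ng\d{o}c, Comm. Math. Phys. {\bf 203}, 465 (1999).
\bibitem{Charles03} L.~Charles, Comm. Partial Differential Equations {\bf 28}, 1527 (2003).
\bibitem{DW18} H.~R. Dullin and H.~Waalkens, Phys. Rev. Lett. {\bf 120}, 020507 (2018); arXiv:1612.00823.
\bibitem{SZ99} D.~A. Sadovski\'{\i} and B.~I. Zhilinski\'{\i}, Phys. Lett. A {\bf 256}, 235 (1999).
\bibitem{LFP19} Y.~Le Floch and \'A.~Pelayo, J. Nonlinear Sci. {\bf 29}, 655 (2019); arXiv:1607.05419.
\bibitem{ADH20} J.~Alonso, H.~R. Dullin, and S.~Hohloch, Nonlinearity {\bf 33}, 417 (2020); arXiv:1808.05849.
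\bibitem{MDEW19} N.~Martynchuk, H.~R. Dullin, K.~Efstathiou, and H.~Waalkens, Nonlinearity {\bf 32}, 1296 (2019).
\bibitem{CDEW19} I.~Chiscop, H.~R. Dullin, K.~Efstathiou, and H.~Waalkens, J. Math. Phys. {\bf 60}, 032103 (2019); arXiv:1808.08908.
\bibitem{DDN21} S.~R. Dawson, H.~R. Dullin, and D.~M.~H. Nguyen, Stud. Appl. Math. {\bf 146}, 953 (2021); arXiv:2001.11270.
\bibitem{Regge59} T.~Regge, Nuovo Cimento {\bf 14}, 951 (1959).
\bibitem{Child98} M.~S. Child, J. Phys. A {\bf 31}, 657 (1998).
\bibitem{VuNgoc00} S.~V\~u Ng\d{o}c, Comm. Pure Appl. Math. {\bf 53}, 143 (2000); arXiv:math/9810137.
\bibitem{BCD09} O.~Babelon, L.~Cantini, and B.~Dou\c{c}ot, J. Stat. Mech. P07011 (2009).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.
\bibitem{Flammer57} C.~Flammer, \emph{Spheroidal Wave Functions} (Stanford University Press, 1957).
\bibitem{CR58} C.~A. Coulson and P.~D. Robinson, Proc. Phys. Soc. {\bf 71}, 815 (1958).
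\bibitem{Makai44} E.~Makai, Comment. Math. Helv. {\bf 16}, 153 (1944).
\end{thebibliography}

\end{document}
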